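\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\power}{\mathcal P}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\tup}[1]{\langle#1\rangle}
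\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Add}{Add}

\title{Iterated failures of choice by ordinary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Karagila used his theory of iterated symmetric extensions to construct a model of $\ZF$ in which every structural failure of the axiom of choice has a proper class of examples. We obtain such a model by an ordinary forcing iteration over a model with many sets of indiscernibles. The iteration has a single task: to give every Fra\"iss\'e class a limit which carries no unnecessary relations. The failures follow from this in $\ZF$. So does Morris' theorem, in the stronger form that every non-empty set is an image of the power set of a countable union of finite sets.
\end{abstract}
\maketitle

\section{Introduction}
Most independence proofs about the axiom of choice are local. One takes a structure with many automorphisms, adds a copy of it which has only the symmetric subsets, and reads off a counterexample. It is much harder to make choice fail everywhere at once. Giving every field a pathological vector space creates new fields, which need vector spaces of their own. The construction has to be repeated along the ordinals, and $\ZF$ has to survive.

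Karagila carried this out in \cite{K}. In his model every structural failure of choice occurs a proper class of times, with arbitrary sets of the model as parameters. For instance, every partial order is realised by cardinals, and the rationals have a proper class of algebraic closures. Extending a theorem of Morris (see \cite{KMorris}), he also arranged that every non-empty set is an image of the power set of a countable union of countable sets, so choice cannot be restored without new ordinals.

That proof rests on the framework for iterating symmetric extensions in \cite{KIter} and on its preservation theorems, and Morris' theorem needs a separate two-step iteration. The framework has since been streamlined by Karagila and Schilhan \cite{KSchilhan}. Holy, Palmer and Schilhan \cite{HPS} gave a general theory of class symmetric systems, and Ryan-Smith, Schilhan and Wei \cite{RSW} revisited the Morris step. On this route one still carries groups, filters and symmetric names through the iteration.

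Here we use symmetry of the forcing only once, before the iteration starts, to produce a proper class of sets of indiscernibles. The rest is ordinary forcing, and a condition at each step is a finite structure written on finitely many indiscernibles. One amalgamation argument controls the successor steps, the limit steps and the axioms of $\ZF$. The resulting model satisfies the sentence
\begin{quote}
$\FL$: every Fra\"iss\'e class, in any relational language, has a limit in which every relation is a union of atomic types over a finite set.
\end{quote}
Symmetric copies and Morris' theorem are then two short consequences of $\FL$ in $\ZF$. The full statement is Theorem~\ref{thm:main}. We use no result from the papers above, and we do not assume $\GCH$. The term ``structural failure'' is informal in \cite{K}; Definition~\ref{def:structural} makes it precise, and Remark~\ref{rem:scope} explains its scope.

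The ingredients have a history. The closest precedent for a single step of our iteration is the theorem of Karagila and Schlicht \cite[\S5]{KSchlicht} that forcing a surjection from Cohen's Dedekind-finite set onto a cardinal adds no sets of ordinals. Their argument, which we adapt, goes back to Monro \cite{Monro73}; see also \cite{Monro83}. Hall \cite{Hall} studied the relation between permutation models and forcing over them. Building limits from finite conditions is an idea of Fra\"iss\'e and Robinson (see \cite{Golshani} for a forcing treatment), and such limits are a standard source of permutation models \cite{Truss}. Our preparatory model combines a class product, as in \cite{Monro75}, with Feferman's device of taking generic sets modulo small changes \cite{Feferman}. The individual counterexamples are classical, and we follow the selection in \cite{K}. What we add is the reduction to $\FL$ and the treatment of the iteration.

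\subsection{Structure of this paper}
Section~\ref{sec:prelim} lists the textbook facts we need and defines $\FL$. Section~\ref{sec:model} constructs a model of $\FL$. From this principle we derive Morris' theorem in Section~\ref{sec:morris}, and the structural failures in Section~\ref{sec:bestiary}. We end with two questions.

\section{Preliminaries}\label{sec:prelim}
We write $q\leq p$ when $q$ is the stronger condition. Tuples are finite, and $\vec a$ also denotes the set of entries of $\vec a$. When a model has additional predicates, saying that it satisfies $\ZF$ includes Separation and Replacement for formulas which mention them. We force over countable transitive models, and relative consistency follows in the usual way.

\subsection{Three standard facts}
The first is Easton's argument; see \cite[Chapter~15]{Jech} and \cite[Chapter~2]{Friedman}. The chain condition which is usually obtained from $\GCH$ is here part of the hypothesis.

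\begin{fact}\label{fact:easton}
In $V\models\ZFC$, let $\tup{\kappa_\rho\mid\rho\in\Ord}$ be a definable increasing sequence of infinite successor cardinals. Let $\EE$ be the Easton product of the forcings $\Add(\kappa_\rho,\omega)$, and let $\EE_\rho$ be the product of the factors before $\rho$. Suppose that $|\EE_\rho|<\kappa_\rho$ for all $\rho$. Then $\EE$ satisfies the forcing theorem. If $H$ is generic, then $(V[H],\in,V,H)\models\ZFC$, and $V[H]$ has the same sequences of ordinals of length $<\kappa_\rho$ as $V[H\cap\EE_\rho]$.
\end{fact}

The second is the usual theorem on hereditary definability \cite[Chapter~13]{Jech}.

\begin{fact}\label{fact:hod}
Let $W$ be a transitive model of $\ZF$ with finitely many predicates, and let $Y\supseteq\Ord^W$ be a class definable without parameters. The sets hereditarily definable in $W$ from finitely many members of $Y$ form an inner model, itself definable without parameters. It satisfies $\ZF$, even with a predicate for a subclass which is definable in $W$ without parameters.
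\end{fact}

The third is the basic theory of finite support iterations \cite[Chapter~16]{Jech}. It needs no choice when the names $\dot\QQ_\delta$ are given by a definition. We regard each $\PP_\delta$ as a complete subforcing of the later ones, so that $\PP_\lambda=\bigcup_{\delta<\lambda}\PP_\delta$ for limit $\lambda$.

\begin{fact}\label{fact:iteration}
Let $\tup{\PP_\delta,\dot\QQ_\delta\mid\delta\in\Ord}$ be a definable finite support iteration of set forcings in a model $N$ of $\ZF$, possibly with predicates. Then $\PP=\bigcup_\delta\PP_\delta$ satisfies the forcing theorem. If $G$ is generic for $\PP$, then $G_\delta=G\cap\PP_\delta$ is generic for $\PP_\delta$, the model $N[G_{\delta+1}]$ is a $\QQ_\delta$-generic extension of $N[G_\delta]$, and $N[G]=\bigcup_\delta N[G_\delta]$.
\end{fact}

For the forcing theorem, atomic formulas are evaluated in any sufficiently large $\PP_\delta$, and the other formulas are handled by the usual recursion. The fact does not assert that $N[G]\models\ZF$; we will prove that directly.

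\subsection{Fra\"iss\'e classes and their (bare) limits}
We work in $\ZF$. A language is any set of relation symbols of positive finite arities, and structures may be empty. If $f$ maps a finite set $E$ into a structure, its \emph{type} $\tp(f)$ consists of the domain $E$ and the set of atomic formulas with variables in $E$, including equalities, which $f$ satisfies. Two tuples $\vec c,\vec d$ have the same type \emph{over} $\vec e$ if $\tp(\vec e\,\vec c)=\tp(\vec e\,\vec d)$.

A \emph{Fra\"iss\'e class} is a class $\cK$ of finite structures in one language which has a non-empty member, is closed under isomorphisms and substructures, and has amalgamation: given $B,B'\in\cK$ and an isomorphism $h$ from a possibly empty substructure of $B$ to one of $B'$, there are embeddings of $B$ and $B'$ into a member of $\cK$ which identify each $b\in\dom h$ with $h(b)$. There is no countability assumption. We identify $\cK$ with a set, namely its language together with the types of tuples from its members.

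\begin{definition}
A structure $C$ is a \emph{limit} of $\cK$ if its finite substructures belong to $\cK$, and for each $B\in\cK$, every embedding of a substructure of $B$ into $C$ extends to an embedding of $B$. It is \emph{bare} if for every $R\subseteq C^n$ there is a tuple $\vec e$ from $C$ such that membership in $R$ depends only on the type over $\vec e$. The principle $\FL$ states that every Fra\"iss\'e class has a bare limit.
\end{definition}

Being a Fra\"iss\'e class and being a limit are absolute between transitive models.

The \emph{sum} of a non-empty family $\tup{\cK_i\mid i\in I}$ of Fra\"iss\'e classes is defined as follows. Its language is the disjoint union of their languages, with new unary symbols $U_i$. Its members are the disjoint unions of structures $B_i\in\cK_i$, for finitely many $i$, where $U_i$ marks the part $B_i$ and no relation holds across parts. Amalgamating part by part shows that the sum is a Fra\"iss\'e class.

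\begin{lemma}\label{lem:sum}
Let $C$ be a bare limit of the sum of $\tup{\cK_i\mid i\in I}$, and let $C_i$ be the part marked by $U_i$.
\begin{enumerate}
\item $C_i$ is a bare limit of $\cK_i$.
\item Suppose that $Y\subseteq C_i$ contains, for each tuple from $C_i$, two distinct elements with the same type over it. Then no subset of $C\setminus C_i$ can be mapped onto $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $C_i$ is a limit of $\cK_i$. For a tuple $\vec e$ from $C$, let $\vec e_i$ list its entries in $C_i$. As no relation holds across parts, tuples from $C_i$ with the same type over $\vec e_i$ have the same type over $\vec e$. This gives (1).

For (2), suppose that $h$ is such a surjection, and that its graph depends only on types over $\vec e$. Take distinct $y,y'\in Y$ with the same type over $\vec e_i$, and take $c$ with $h(c)=y$. Then $\tup{c,y}$ and $\tup{c,y'}$ have the same type over $\vec e$, so $h(c)=y'$, a contradiction.
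\end{proof}

For a set $A$, let $\cK(A)$ be the forcing whose conditions are the types of finite partial functions from $A$ into members of $\cK$, with $q\leq p$ if $p$ is a restriction of $q$. Thus the elements of $A$ serve as variables, and the empty type is the weakest condition. Amalgamation gives the one property of this forcing that we need:
\begin{equation}\label{eq:amalgam}
\text{if $p$ and $q$ agree on $\dom p\cap\dom q$, then they are compatible.}\tag{$*$}
\end{equation}
Permutations of $A$ act on $\cK(A)$ by renaming variables. For a finite $E\subseteq A$, we write $\fix(E)$ for the group of permutations of $A$ which move only finitely many points and fix $E$ pointwise.

\section{Symmetry first, iteration later}\label{sec:model}
\begin{theorem}\label{thm:FL}
Let $V$ be a countable transitive model of $\ZFC$, and let $\theta\in V$ be an ordinal. There is a transitive model $M\supseteq V$ of $\ZF+\FL$ with the same ordinals such that $V_\theta^M=V_\theta^V$.
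\end{theorem}

The proof occupies this section. We may assume that $\theta$ is infinite.

\subsection{A supply of indiscernibles}
Consider a model $(N,\in,\mathbf A)$ of $\ZF$, where $\mathbf A=\tup{A_\rho\mid\rho\in\Ord}$ is a sequence of infinite sets. A finite $E\subseteq A_\rho$ is a \emph{$\rho$-support} of $y\in N$ if
\[(N,\in,\mathbf A)\models\varphi(y,\vec c,\vec a)\leftrightarrow\varphi(y,\vec c,\pi\vec a)\]
for all formulas $\varphi$, all $\vec c$ from $V^N_\rho\cup\Ord$, all $\vec a$ from $A_\rho$, and all $\pi\in\fix(E)$. Note that $E$ is then a $\rho$-support of every set definable from $y$ and members of $V^N_\rho\cup\Ord$.

\begin{proposition}\label{prop:base}
There is such a model $N\supseteq V$, countable and transitive, with the same ordinals and the same $V_\theta$, in which every set has a $\rho$-support for every $\rho$, and has $\varnothing$ as a $\rho$-support for all but finitely many $\rho$.
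\end{proposition}
\begin{proof}
In the notation of Fact~\ref{fact:easton}, recursively let $\kappa_\rho$ be the least infinite successor cardinal above $|\EE_\rho|$ such that $\EE_\rho$ forces $|V_{\theta+\rho}|<\kappa_\rho$. Let $H$ be generic for $\EE$. By induction on rank, $V[H]$ and $V[H\cap\EE_\rho]$ have the same $V_{\theta+\rho}$. In particular, $V_\theta$ is unchanged.

Let $x_{\rho,n}\subseteq\kappa_\rho$, for $n<\omega$, be the sets added by the $\rho$th factor, and put
\[a_{\rho,n}=\{x_{\rho,n}\mathbin\triangle s\mid s\in V\text{ is a bounded subset of }\kappa_\rho\},\qquad A_\rho=\{a_{\rho,n}\mid n<\omega\}.\]
The $a_{\rho,n}$ are distinct by genericity. Let $N$ be given by Fact~\ref{fact:hod} for the model $W=(V[H],\in,V,\mathbf A)$, with parameters from $V\cup\bigcup_\rho\bigcup A_\rho$. Then $V\subseteq N$, each $A_\rho$ is in $N$, and $(N,\in,\mathbf A)\models\ZF$.

Any $y\in N$ is definable in $W$ from some $v\in V$ and a tuple $\vec x$ of sets $x_{\sigma,n}$. It suffices to show that, for each $\rho$, the set $E=\{a_{\rho,n}\mid x_{\rho,n}\in\vec x\}$ is a $\rho$-support of $y$. Suppose that $\varphi(y,\vec c,\vec a)$ holds in $(N,\in,\mathbf A)$. This is a statement in $W$ about $v,\vec x,\vec c,\vec a$. Some $r\in H$ forces it, where we use $\EE_\rho$-names for $\vec c$ and canonical names for the rest.

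Given $\pi\in\fix(E)$, regard it as a permutation of $\omega$. Form $H'$ from $H$ by replacing each $x_{\rho,n}$ with $x_{\rho,\pi n}$, and then correcting the bits on which the result disagrees with $r$. The set of corrected bits has size $<\kappa_\rho$, and it lies in $V$ because a single condition in $H$ decides it. Hence $H'$ is the image of $H$ under an automorphism of the $\rho$th factor which lies in $V$. So $H'$ is generic, and it contains $r$. It yields the same $W$, $\vec x$ and $\vec c$, but it interprets the name of $\vec a$ as $\pi\vec a$. Therefore $\varphi(y,\vec c,\pi\vec a)$ holds. The same argument applies to $\lnot\varphi$.
\end{proof}

From now on we use only the statement of this proposition.

\subsection{One step of the iteration}
In $(N,\in,\mathbf A)$ we define a finite support iteration, together with ordinals $\eta_\delta$ and $\rho_\delta$. We write $M_\delta$ for the extension by $\PP_\delta$. Suppose that we have reached $\PP_\delta$.
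\begin{enumerate}
\item Let $\eta_\delta$ be the least limit ordinal above $\theta+\delta$ and above the ranks of all $A_{\rho_\beta}$ for $\beta<\delta$. Let $T_\delta$ be the set of $\PP_\delta$-names of name rank $<\eta_\delta$. Their values form the set $X_\delta=V_{\eta_\delta}^{M_\delta}$.
\item Let $\rho_\delta$ be the least ordinal above all earlier $\rho_\beta$ with $\PP_\delta,T_\delta\in V^N_{\rho_\delta}$.
\item In $M_\delta$, let $\cK_\delta$ be the sum of all the Fra\"iss\'e classes which belong to $X_\delta$, and let $\QQ_\delta=\cK_\delta(A_{\rho_\delta})$.
\end{enumerate}
No choices are involved: $\dot\QQ_\delta$ consists of all pairs $\tup{p,\dot q}$, up to the least sufficient rank, such that $p$ forces $\dot q$ to be a condition as in (3). The type of a tuple from a member of $\cK_\delta$ involves only finitely many summands, so it belongs to $X_\delta$.

Fix a generic $G\subseteq\PP$, so that $M_\delta=N[G_\delta]$, and let $M=\bigcup_\delta M_\delta$. For the rest of this subsection fix $\delta$ and write $A=A_{\rho_\delta}$.

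\begin{lemma}\label{lem:move}
Let $z\in M_\delta$ have a $\PP_\delta$-name $\dot z$ with $\rho_\delta$-support $E$. Suppose that $M_\delta\models\psi(z,x,\vec a,q)$, where $x\in X_\delta$, $\vec a\in A^{<\omega}$ and $q\in\QQ_\delta$. Then:
\begin{enumerate}
\item $M_\delta\models\psi(z,x,\pi\vec a,\pi q)$ for all $\pi\in\fix(E)$.
\item $\{q'\in\QQ_\delta\mid M_\delta\models\psi(z,x,\vec a,q')\}$ is predense below $q\res(E\cup\vec a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\vec b$ enumerate $\dom q$. Then $q=t(\vec b)$, the result of substituting $\vec b$ for the variables of some type $t\in X_\delta$. Take names in $T_\delta$ for $x$ and $t$, and take $p\in G_\delta$ forcing $\psi(z,x,\vec a,t(\vec b))$. That $p$ forces this is a statement in $N$ about $\dot z$, members of $V_{\rho_\delta}^N$, and the tuple $\vec a\,\vec b$. So it also holds of $\pi(\vec a\,\vec b)$, which proves (1).

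For (2), let $F=E\cup\vec a$ and $r\leq q\res F$. Choose $\pi\in\fix(F)$ which moves $\dom q\setminus F$ off $\dom r$. Then $\pi q$ lies in the given set by (1), and it is compatible with $r$ by \eqref{eq:amalgam}.
\end{proof}

\begin{proposition}\label{prop:step}
Every subset of $X_\delta$ in $M_{\delta+1}$ belongs to $M_\delta$. In $M_{\delta+1}$, the class $\cK_\delta$ has a bare limit whose universe is a quotient of $A$.
\end{proposition}
\begin{proof}
Let $g\subseteq\QQ_\delta$ be the generic filter. By \eqref{eq:amalgam} and density, for each finite $F\subseteq A$ it contains exactly one condition $g_F$ with domain $F$.

Let $R\subseteq X_\delta\times A^n$ be in $M_{\delta+1}$, with a $\QQ_\delta$-name $\dot R\in M_\delta$. Let $E$ be a $\rho_\delta$-support of a $\PP_\delta$-name for $z=\tup{\QQ_\delta,\dot R}$. By Lemma~\ref{lem:move}(2), if $q$ forces $\tup{x,\vec a}\in\dot R$, then so does $q\res(E\cup\vec a)$. Thus
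\begin{equation}\label{eq:decide}
\tup{x,\vec a}\in R\iff g_{E\cup\vec a}\forces\tup{x,\vec a}\in\dot R.\tag{$**$}
\end{equation}
For $n=0$ this defines $R$ in $M_\delta$ from the single condition $g_E$, which proves the first assertion.

Let $C$ be the quotient of $A$ by the equalities asserted in $g$, with the relations asserted in $g$. The restriction of the quotient map to $F$ has type $g_F$, so the finite substructures of $C$ are in $\cK_\delta$. Suppose that $q\leq g_F$. By \eqref{eq:amalgam}, every extension of $g_F$ is compatible with $\pi q$ for some $\pi\in\fix(F)$, so one such $\pi q$ belongs to $g$. This shows that $C$ is a limit of $\cK_\delta$. It also shows that each element of $C$ has infinitely many representatives, since $q$ may declare any number of new variables equal to a given one.

Finally, given a relation on $C$ in $M_{\delta+1}$, let $R\subseteq A^n$ be its preimage. Take $E$ as in \eqref{eq:decide}, omitting the coordinate $x$. Suppose that $\vec c,\vec d\in C^n$ have the same type over the image of $E$. Represent them by injective tuples $\vec a,\vec b$ from $A\setminus E$, and take $\pi\in\fix(E)$ with $\pi\vec a=\vec b$. Equality of the types means that $\pi g_{E\cup\vec a}=g_{E\cup\vec b}$. By \eqref{eq:decide} and Lemma~\ref{lem:move}(1), $\vec a\in R$ if and only if $\vec b\in R$. So $C$ is bare.
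\end{proof}

\subsection{All the steps together}
The next lemma takes the place of the preservation theorems. Its point is that a step can help to decide a statement only if the parameters have non-empty support at that step. Here $\forces$ refers to the whole of $\PP$, and $G_\Ord=G$.

\begin{lemma}\label{lem:bound}
Let $\dot y$ be a $\PP$-name, let $\lambda$ be a limit ordinal or $\Ord$, and let $\beta<\lambda$. There is $\gamma\in[\beta,\lambda)$ such that for every formula $\varphi$, every $\tau\in T_\beta$ and every ordinal $\xi$, if some condition in $G_\lambda$ forces $\varphi(\dot y,\tau,\check\xi)$, then some condition in $G_\gamma$ does.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:base} there is $\gamma\in[\beta,\lambda)$ such that $\varnothing$ is a $\rho_\delta$-support of $\dot y$ for all $\delta\in[\gamma,\lambda)$. Let $\mu$ be least such that a condition in $G_\mu$ forces $\varphi(\dot y,\tau,\check\xi)$, and suppose that $\mu>\gamma$. We take unions at limit steps, so $\mu=\delta+1$ for some $\delta\in[\gamma,\lambda)$. Put
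\[D=\{\tup{p,\dot q}\in\PP_\delta\ast\dot\QQ_\delta\mid\tup{p,\dot q}\forces\varphi(\dot y,\tau,\check\xi)\}.\]
This set is definable in $(N,\in,\mathbf A)$ from $\dot y$, from $\tau\in V^N_{\rho_\delta}$, and from ordinals. Hence $\varnothing$ is a $\rho_\delta$-support of $D$.

Read as a $\PP_\delta$-name, $D$ names a subset $z$ of $\QQ_\delta$, which is non-empty since $D$ meets $G_{\delta+1}$. Apply Lemma~\ref{lem:move}(2) to the formula $q\in z$, with $E$ and $\vec a$ empty. It shows that $z$ is predense in $\QQ_\delta$. Take $p\in G_\delta$ which forces this in $\PP_\delta$. Then $D$ is predense below $p$ in $\PP_{\delta+1}$, and therefore in $\PP$. So $p\forces\varphi(\dot y,\tau,\check\xi)$, contrary to the choice of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FL}]
\emph{Initial segments.} Fix $\beta$. We show by induction on $\lambda\geq\beta$ that every $y\subseteq X_\beta$ in $M_\lambda$ belongs to $M_\beta$. Successor steps follow from Proposition~\ref{prop:step}, since the sets $X_\delta$ increase. If $\lambda$ is a limit, take a $\PP_\lambda$-name $\dot y$ for $y$, and take $\gamma$ as in Lemma~\ref{lem:bound}. Then
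\[\{\tup{p,\tau}\in\PP_\gamma\times T_\beta\mid p\forces\tau\in\dot y\}\]
is a $\PP_\gamma$-name whose value is $y$, and the induction hypothesis applies.

By induction on rank it follows that $X_\beta=V_{\eta_\beta}^M$. So $V_\theta^M=V_\theta^V$, every $V_\zeta^M$ belongs to $M$, and Power Set holds in $M$. Extensionality, Foundation, Pairing, Union and Infinity hold because $M$ is an increasing union of transitive models of $\ZF$.

\emph{Separation and Collection.} Fix $u\in M$, say $u\subseteq X_\beta$. Let $\dot y$ name a tuple $y$ of parameters which includes $u$, and take $\gamma$ from Lemma~\ref{lem:bound} with $\lambda=\Ord$. For any formula $\varphi$, the set $\{x\in X_\beta\mid M\models\varphi(y,x)\}$ is the value of the name
\[\{\tup{p,\tau}\in\PP_\gamma\times T_\beta\mid p\forces\varphi(\dot y,\tau)\}.\]
This proves Separation.

Now suppose that $M\models\forall x\in u\,\exists w\,\varphi(y,x,w)$. Let $\chi(y,x,\xi)$ say that $\xi$ is the least rank of such a $w$. For each $\tup{p,\tau}\in\PP_\gamma\times T_\beta$ there is at most one $\xi$ with $p\forces\chi(\dot y,\tau,\check\xi)$. By Replacement in $(N,\in,\mathbf A)$, these ordinals all lie below some $\zeta$. By the choice of $\gamma$, every true instance of $\chi(y,x,\xi)$ with $x\in u$ is forced by a condition in $G_\gamma$. So $V_\zeta^M$ contains a witness for each $x\in u$. Hence $M\models\ZF$.

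\emph{The principle $\FL$.} A Fra\"iss\'e class $\cK\in M$ belongs to some $X_\delta$, and so it is a summand of $\cK_\delta$. By Proposition~\ref{prop:step} and Lemma~\ref{lem:sum}(1), in $M_{\delta+1}$ it has a bare limit $C$ whose elements are subsets of $A_{\rho_\delta}$. Each $C^n$ is a subset of $X_{\delta+1}$, so it gains no subsets later. Thus $C$ is bare in $M$.
\end{proof}

\section{First application: Morris' theorem with finite sets}\label{sec:morris}
In this section and the next we work in $\ZF+\FL$. The idea of labelling almost disjoint branches is taken from \cite{KMorris} and \cite[\S4]{K}. All that remains to be checked is amalgamation.

\begin{theorem}\label{thm:morris}
For every non-empty set $X$ there is a countable union of finite sets whose power set can be mapped onto $X$.
\end{theorem}
\begin{proof}
A \emph{point of level $n$} is a pair $\tup{n,k}$ with $k\leq n<\omega$. A \emph{branch with label $x\in X$} is a pair $b=\tup{x,f}$ with $f\in\prod_{n<\omega}(n+1)$, and the points \emph{on} $b$ are $b(n)=\tup{n,f(n)}$. The group $\sG=\prod_n\operatorname{Sym}(n+1)$ permutes each level, and so it acts on the branches, preserving labels. Make the disjoint union of the points and the branches into a structure, with one relation for each $\sG$-orbit of non-empty tuples. The isomorphisms between finite substructures are then exactly the restrictions of members of $\sG$.

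Call a finite substructure \emph{separated} if any two distinct branches in it share only finitely many points. This property is preserved by $\sG$. Let $\cK$ consist of the structures isomorphic to separated ones.

To check amalgamation, let $u,v$ be separated. After moving $v$ by a member of $\sG$, we may assume that the given isomorphism is the identity on some $w\subseteq u\cap v$. Choose $m\geq|u|+|v|$ above the levels of all points in $w$, and of all points shared by distinct branches in $v$. For $n<m$ let $\pi_n$ be the identity. For $n\geq m$ let $\pi_n$ be the lexicographically first permutation of level $n$ which fixes $b(n)$ for each branch $b\in w$, and moves $b(n)$ off all branches of $u$ for each branch $b\in v\setminus w$. There is such a permutation, since these points $b(n)$ are distinct and at least $|v|$ points of the level lie on no branch of $u$. Now $\pi=\tup{\pi_n\mid n<\omega}$ fixes $w$ pointwise and $u\cup\pi v$ is separated, so this union is an amalgam.

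Let $C$ be a limit of $\cK$. Levels, labels and the relation ``lies on'' are unions of orbits, so they make sense in $C$. Let $Z$ be the set of points of $C$. Its $n$th level has at most $n+1$ elements, so $Z$ is a countable union of finite sets. Every $x\in X$ labels some branch of $C$. A separated pair of branches extends to a member of $\cK$ with a point lying on exactly one of them, so distinct branches of $C$ determine distinct subsets of $Z$. Send each of these subsets to the label of its branch, and all other subsets of $Z$ to one fixed member of $X$.
\end{proof}

\section{A bestiary}\label{sec:bestiary}
We say that there is a \emph{proper class} of examples of some kind if their cardinals do not form a set. It is enough to find, for every set $I$, a family of pairwise non-equipotent examples indexed by $I$: otherwise take $I$ to be the Hartogs number of the set of cardinals.

\subsection{Symmetric copies}
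For a set $S$, let $V_\eta(S)$ be the cumulative hierarchy over $S$, with the elements of $S$ tagged so as to behave as atoms. Thus $V_0(S)=S$, $V_{\xi+1}(S)=S\cup\power(V_\xi(S))$, and we take unions at limits. Objects which involve no atoms are \emph{pure}, and we identify them with the ordinary sets that they code.

A \emph{permutation system} $\tup{S,\sG,\sF}$ consists of a non-empty set $S$, a group $\sG$ of permutations of $S$, and a filter $\sF$ of subgroups which is closed under conjugation and contains the stabiliser of each point. It is \emph{non-trivial} if no group in $\sF$ fixes $S$ pointwise. The group acts on $V_\eta(S)$. An object is \emph{symmetric} if its stabiliser is in $\sF$, and $\HS_\eta$ is the set of hereditarily symmetric members of $V_\eta(S)$.

\begin{definition}\label{def:structural}
A set $C$ is an \emph{$\eta$-copy} of the system if some forcing adds a bijection $S\to C$ whose natural extension maps $\HS_\eta$ onto $V_\eta(C)$. Both hierarchies are computed before forcing.

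A \emph{structural failure} is a property of a set $C$ of the form $(V_\eta(C),\in,C)\models\varphi$, where $\varphi$ may have pure parameters, such that $(\HS_\eta,\in,S)\models\varphi$ for some non-trivial permutation system.
\end{definition}

For $\eta\geq\omega$, the relations on an $\eta$-copy are precisely the copies of the symmetric relations on $S$. This is the defining property of the symmetric copies in \cite[Theorem~3.3]{K}. Larger $\eta$ extend it to higher-order objects, as in the Jech--Sochor theorem \cite[Theorem~6.1]{JechAC}. The natural extension is an isomorphism which fixes pure sets, and satisfaction is absolute. So an $\eta$-copy inherits every statement $\varphi$ true in $\HS_\eta$.

\begin{theorem}\label{thm:copies}
For every permutation system, ordinal $\eta$ and non-empty set $I$, there is a family $\tup{C_i\mid i\in I}$ of pairwise disjoint $\eta$-copies. If the system is non-trivial, then no $C_i$ is an image of a subset of $\bigcup_{j\neq i}C_j$. In particular, every structural failure has a proper class of examples.
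\end{theorem}
\begin{proof}
Make $B=\HS_\eta$ into a structure with one relation for each $\sG$-orbit of non-empty tuples. Isomorphisms between finite substructures extend to automorphisms, so the finite structures which embed in $B$ form a Fra\"iss\'e class with limit $B$. Apply $\FL$ to the sum of $I$ copies of this class, and let $B_i$ be the parts of the bare limit. Let $C_i\subseteq B_i$ be the union of the unary relations which correspond to the orbits contained in $S$.

Fix $i$. Since $B$ and $B_i$ are limits of the same class, a finite partial isomorphism between them extends to any point on either side. So forcing with these maps adds an isomorphism $e\colon B\to B_i$, and $e[S]=C_i$. The levels $\HS_\xi$ and the membership relation of $B$ are unions of orbits. Hence the sequence of sets $L_\xi=e[\HS_\xi]$, and the image $\varepsilon$ of membership, exist before forcing. So does the collapsing map $k$, defined by $k(c)=c$ for $c\in C_i$ and $k(b)=\{k(b')\mid b'\mathrel\varepsilon b\}$ otherwise. The composition $k\circ e$ is the natural extension of $e\res S$.

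We show by induction on $\xi\leq\eta$ that $k[L_\xi]=V_\xi(C_i)$. Only surjectivity at successor steps needs an argument. Let $\xi<\eta$, and let $Y\subseteq L_\xi$ exist before forcing. As $B_i$ is bare, membership in $Y$ depends only on the type over some tuple $\vec d=e(\vec b)$. Then
\[e^{-1}[Y]=\{b\in\HS_\xi\mid\tp(\vec b\,b)=\tp(\vec d\,y)\text{ for some }y\in Y\}.\]
This set exists before forcing. It is fixed by the pointwise stabiliser of $\vec b$, which is in $\sF$. So it is an element of $\HS_{\xi+1}$, and $k\circ e$ sends it to $k[Y]$. Therefore $C_i$ is an $\eta$-copy.

If the system is non-trivial, the pointwise stabiliser of any tuple $\vec b$ from $B$ moves some $s\in S$ to some $s'\neq s$. Then $e(s)$ and $e(s')$ have the same type over $e(\vec b)$, so Lemma~\ref{lem:sum}(2) applies to $C_i\subseteq B_i$.
\end{proof}

In the examples below, $\eta$ is taken large enough for $V_\eta(S)$ to contain all the parameters and functions mentioned.

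\subsection{Dedekind-finite sets and partial orders}\label{sub:DF}
For $X\neq\varnothing$ let $S=X\times\omega$. Let $\sG$ consist of the permutations which preserve each fibre $\{x\}\times\omega$, and let the point stabilisers generate $\sF$. This system is non-trivial, and the projection onto $X$ is symmetric. If a function $\omega\to S$ is fixed by the pointwise stabiliser of a finite set $E$, then its range lies in $E$. So the copies are Dedekind-finite sets which map onto $X$ (compare \cite{Monro75}). When $X$ is a singleton, every symmetric subset of $S$ is finite or cofinite, and the copies are amorphous.

Given a non-empty partial order $P$, apply Theorem~\ref{thm:copies} to one of these systems with $I=P$, and let $Y_p=\bigcup_{r\leq p}C_r$. If $p\leq q$, then $Y_p\subseteq Y_q$. Otherwise no subset of $Y_q$ maps onto $C_p$, so $Y_p$ does not inject into $Y_q$. The first model realising all its partial orders by cardinals is due to Forti and Honsell; see the appendix of \cite{K} for the history.

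\subsection{Algebraic closures}\label{sub:fields}
Non-isomorphic algebraic closures were first found by L\"auchli \cite{Lauchli}. Here it is easiest to apply $\FL$ directly. Given a field $F$, take a relation symbol for each polynomial equation over $F$, and let $\cK$ consist of the finite structures which embed in a finite extension of $F$. An isomorphism between finite subsets of such extensions extends to the fields that they generate over $F$. Also, two finite extensions of a field embed over it into a third. So $\cK$ is a Fra\"iss\'e class.

Any limit of $\cK$ is an algebraic closure of $F$. Indeed, the extension property supplies the elements of $F$, sums, products, inverses and roots of polynomials. Uniqueness of sums and products, the field axioms and algebraicity are all checked in finite substructures.

Suppose that no finite extension of $F$ is separably closed. For every tuple $\vec e$ from a limit, some irreducible polynomial over $F(\vec e)$ has two distinct roots, and these have the same type over $\vec e$. By Lemma~\ref{lem:sum}(2), a bare limit of the sum of $I$ copies of $\cK$ gives pairwise non-equipotent algebraic closures indexed by $I$.

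The supposition holds whenever $F$ has an algebraic closure $\overline F$ of infinite degree with a non-trivial automorphism over $F$. For if a finite extension $F'$ were separably closed, we could embed it in $\overline F$, and $\overline F/F'$ would be purely inseparable. Automorphisms of $\overline F$ over $F$ would be determined by their restrictions to $F'$, so they would form a non-trivial finite group. By the Artin--Schreier theorem, an algebraically closed field with a non-trivial finite group of automorphisms has characteristic $0$.\footnote{This holds in $\ZF$: force the field to be countable, code it and the group by a real $r$, and apply the theorem in $L[r]$.} But then $\overline F=F'$ has finite degree.

\subsection{Weak choice axioms and cohomology}\label{sub:choice}
Let $X$ be infinite and let $Y$ have at least two elements. Take $S=X\times Y$, with the group of all permutations which preserve each fibre $\{x\}\times Y$. Let the pointwise stabilisers of the fibres generate $\sF$. The system is non-trivial. The projection onto $X$ is symmetric, and so is the natural bijection of each fibre with $Y$. A partial choice function fixed by the pointwise stabiliser of $E\times Y$ has its domain in $E$, since a transposition would move its value at any other fibre. So each copy is partitioned into sets of size $|Y|$, indexed by $X$, with no choice function on infinitely many of them. For $X=\omega$ and $Y=2$ it is a Dedekind-finite countable union of pairs.

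Now let $Y=\Gamma$ be a non-trivial group, and use only the permutations which act on each fibre by a left translation. The system is still non-trivial, and the right action of $\Gamma$ is symmetric. So each copy is a $\Gamma$-torsor over $X$: it carries a free action of $\Gamma$ whose orbits are the fibres. Following Blass \cite{Blass}, $H^1(X,\Gamma)$ consists of the isomorphism types of such torsors. It is therefore a proper class.

\subsection{Vector spaces}\label{sub:vector}
This example is also essentially L\"auchli's \cite{Lauchli}. Let $S$ be the vector space over a field $F$ with basis $\tup{e_k\mid k<\omega}$ and coordinate functionals $\ell_k$. Let $\sG$ be its automorphism group, and let the point stabilisers generate $\sF$. The system is non-trivial, and the operations are symmetric.

A symmetric endomorphism $T$ commutes, for some $m$, with all automorphisms fixing $e_0,\dots,e_{m-1}$. For $k\geq m$ and $v\in\ker\ell_k$, the map $u\mapsto u+\ell_k(u)v$ is such an automorphism. Evaluating at $e_k$ gives $Tv=\ell_k(Te_k)v$. So $T$ is scalar on each of $\ker\ell_m$ and $\ker\ell_{m+1}$. These subspaces intersect non-trivially and together span $S$, so $T$ is scalar. The copies are thus vector spaces over $F$, not finitely generated, with only scalar endomorphisms.

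\subsection{Roll call}
We can now collect the conclusions of \cite[\S5.8]{K}.

\begin{theorem}\label{thm:main}
Let $V$ be a countable transitive model of $\ZFC$, and let $\theta\in V$ be an ordinal. There is a transitive model $M\supseteq V$ of $\ZF$, with the same ordinals and the same $V_\theta$, in which every structural failure has a proper class of examples. Moreover, the following hold in $M$.
\begin{enumerate}
\item Every field with an algebraic closure of infinite degree which is not rigid over it, such as $\QQ$, has a proper class of algebraic closures.
\item Over every field there is a proper class of vector spaces which are not finitely generated and have only scalar endomorphisms.
\item Every partial order embeds into the cardinals.
\item For infinite $X$ and $|Y|\geq2$, there is a proper class of sets which map onto $X$ with all fibres of size $|Y|$ and with no choice function on infinitely many fibres. Also, $H^1(X,\Gamma)$ is a proper class for every non-trivial group $\Gamma$.
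\item Every set is an image of a Dedekind-finite set.
\item Every non-empty set is an image of the power set of a countable union of finite sets.
\item There are proper classes of amorphous sets and of Dedekind-finite countable unions of pairs.
\end{enumerate}
No transitive model of $\ZFC$ with the same ordinals contains $M$.
\end{theorem}
\begin{proof}
Take $M$ from Theorem~\ref{thm:FL}, and apply Theorems~\ref{thm:morris} and~\ref{thm:copies} and \S\S\ref{sub:DF}--\ref{sub:vector} inside it. In a model of $\ZFC$ containing $M$ the unions in (6) are countable, so every ordinal of $M$ has size at most $2^{\aleph_0}$ there. Such a model must have new ordinals.
\end{proof}

Item (4) includes all non-trivial finite groups, a case raised in \cite[Question~6.3]{K}, and item (6) has finite sets in place of countable ones.

\begin{remark}\label{rem:scope}
In \cite{K}, a failure survives the later steps of the iteration because initial segments of the universe are preserved. Accordingly, Definition~\ref{def:structural} covers all statements about a copy and its iterated power sets, with arbitrary parameters from $M$. It does not cover statements which quantify over the whole universe.

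One statement of the latter kind is discussed in \cite[\S5.2]{K}, although it is not listed among the properties of the final model: L\"auchli's theorem that a field may have no algebraic closure. We do not obtain it, and by \S\ref{sub:fields} every field in $M$ has an algebraic closure. Preservation of initial segments alone does not protect such a statement, since $\QQ_\delta$ gives a closure to every field in $X_\delta$ while adding no subset of $X_\delta$.
\end{remark}

\section{Further research}
Once Theorem~\ref{thm:FL} was proved, we never looked at the construction again. So questions about the model can be asked about $\FL$ instead. The first comes from the discussion of Kinna--Wagner principles in \cite[\S6]{K}.

\begin{question}
Does $\FL$ imply that for every $\alpha$ there is a set which does not inject into $\power^\alpha(\eta)$ for any ordinal $\eta$?
\end{question}

Finite supports are essential to Lemma~\ref{lem:bound}, where they ensure that the first step to decide a statement is not a limit. They also rule out the usual way of preserving Dependent Choice.

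\begin{question}
Is there an analogue of $\FL$ for classes of countable structures which is consistent with Dependent Choice, and which can be obtained by an ordinary iteration over a model with indiscernibles?
\end{question}

\begin{thebibliography}{99}
\bibitem{Blass} A.~Blass, \emph{Cohomology detects failures of the axiom of choice}, Trans. Amer. Math. Soc. \textbf{279} (1983), 257--269.
\bibitem{Feferman} S.~Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. \textbf{56} (1965), 325--345.
\bibitem{Friedman} S.~D. Friedman, \emph{Fine structure and class forcing}, de Gruyter, 2000.
\bibitem{Golshani} M.~Golshani, \emph{Fra\"iss\'e limit via forcing}, arXiv:1902.06206.
\bibitem{Hall} E.~J. Hall, \emph{A characterization of permutation models in terms of forcing}, Notre Dame J. Formal Logic \textbf{43} (2002), 157--168.
\bibitem{HPS} P.~Holy, E.~Palmer, and J.~Schilhan, \emph{A general theory of class symmetric systems}, arXiv:2603.29521.
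\bibitem{JechAC} T.~Jech, \emph{The axiom of choice}, North-Holland, 1973.
\bibitem{Jech} T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.
\bibitem{KIter} A.~Karagila, \emph{Iterating symmetric extensions}, J. Symb. Log. \textbf{84} (2019), 123--159.
\bibitem{KMorris} A.~Karagila, \emph{The Morris model}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1311--1323.
\bibitem{K} A.~Karagila, \emph{Iterated failures of choice}, arXiv:1911.09285, version of July 2021.
\bibitem{KSchilhan} A.~Karagila and J.~Schilhan, \emph{Towards a theory of symmetric extensions}, arXiv:2602.17338.
\bibitem{KSchlicht} A.~Karagila and P.~Schlicht, \emph{How to have more things by forgetting how to count them}, Proc. R. Soc. A \textbf{476} (2020), 20190782.
\bibitem{Lauchli} H.~L\"auchli, \emph{Auswahlaxiom in der Algebra}, Comment. Math. Helv. \textbf{37} (1962/63), 1--18.
\bibitem{Monro73} G.~P. Monro, \emph{Models of ZF with the same sets of sets of ordinals}, Fund. Math. \textbf{80} (1973), 105--110.
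\bibitem{Monro75} G.~P. Monro, \emph{Independence results concerning Dedekind-finite sets}, J. Austral. Math. Soc. \textbf{19} (1975), 35--46.
\bibitem{Monro83} G.~P. Monro, \emph{On generic extensions without the axiom of choice}, J. Symb. Log. \textbf{48} (1983), 39--52.
\bibitem{RSW} C.~Ryan-Smith, J.~Schilhan, and Y.~Wei, \emph{Upwards homogeneity in iterated symmetric extensions}, arXiv:2405.08639.
\bibitem{Truss} J.~K. Truss, \emph{The axiom of choice and model-theoretic structures}, arXiv:1908.11731.
\end{thebibliography}
\end{document}
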